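# Maps between the classifying spaces of Kac–Moody groups of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jackowski–McClure–Oliver classification of self-equivalences of $BG^\wedge_p$ is extended to Kac–Moody groups of every type and rank, at every prime. The homotopy type of $BK^\wedge_p$ and its self-equivalences are classified by a completion of the Weyl group which remembers the congruence kernel. For an indecomposable nonsingular Cartan matrix, all self-maps are classified. In that case unstable Adams operations are unique at all primes exactly when $K$ is compact or has rank two. They are also unique in affine type. Finally, infinitely many non-isomorphic Kac–Moody groups are shown to have the same integral classifying space, up to homotopy.

## 1 Introduction

For a compact connected Lie group $G$, Jackowski, McClure and Oliver [JMO, JMO2] showed that a self-equivalence of $BG^\wedge_p$ is determined by its restriction to the maximal torus, and they determined which restrictions occur. This is now part of the classification of $p$-compact groups by root data [AGMV, AG].

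For Kac–Moody groups, Broto–Kitchloo [BrK] described maps from classifying spaces of finite $p$-groups, and Aguadé–Ruiz [AR] classified self-maps in the non-affine rank two case. In higher rank, Foley constructed unstable Adams operations and asked whether they are unique [F1, Theorem D and Question 4.4]; see also [Ki2]. He later characterized nullhomotopic maps [F2], as a step toward a Kac–Moody version of the Jackowski–McClure–Oliver theorem.

This article proves such a version. Let $K$ have maximal torus $T$ of rank $r$ and Weyl group $W$. Choose a basis of $\pi_1T$, so that $W\le GL_r(\mathbb Z)$, and put
$$F_n(K)=GL_r(\mathbb Z/p^n)_{hW},\qquad \mathcal F_K=\operatorname{holim}_n F_n(K)^\wedge_p ,$$
where $W$ acts by left translation. Right translation gives an action of $GL_r(\mathbb Z_p)$ on $\mathcal F_K$. Call $f\colon BK\to BK'^\wedge_p$ *invertible on tori* if it restricts on maximal tori to an element of $GL_r(\mathbb Z_p)$. The subscript "inv" denotes the space of such maps.

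**Theorem 1.** *Let $K$ and $K'$ be Kac–Moody groups of the same rank, and let $p$ be any prime. There is a natural map*
$$\Theta\colon \operatorname{map}(BK,BK'^\wedge_p)_{\rm inv}\longrightarrow(\mathcal F_{K'})^{hW}$$
*all of whose homotopy fibers are equivalent to $BZ(K)^\wedge_p$. In particular, $\Theta$ is a bijection on path components.*

The target depends only on the two Weyl groups as matrix groups. For compact $K=K'$ it is the discrete group $N_{GL_r(\mathbb Z_p)}(W)/W$ of the classical theorem.

In general, let $\overline W$ be the closure of $W$ in $GL_r(\mathbb Z_p)$ and let $W(p^n)$ be the congruence subgroup of level $p^n$. The components of $\mathcal F_K$ are indexed by $\overline W\backslash GL_r(\mathbb Z_p)$, and each is equivalent to $\operatorname{holim}_n BW(p^n)^\wedge_p$. The fundamental group of a component is the congruence kernel $\ker(\widehat W\to\overline W)$. Here $\widehat W$ is the completion of $W$ at the normal subgroups which have $p$-power index in $W(p)$.

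The *Weyl tower* of $K$ is the tower of $p$-profinite completions of the spaces $F_n(K)$, with their actions of $GL_r(\mathbb Z/p^n)$. It takes the place of the root datum.

**Theorem 2.** *Let $p$ be any prime.*

1. *$BK^\wedge_p\simeq BK'^\wedge_p$ if and only if $K$ and $K'$ have the same rank and equivalent Weyl towers. Homotopy classes of equivalences of the spaces correspond bijectively to those of the towers.*
2. *Suppose the Cartan matrix of $K$ is indecomposable and nonsingular, and $W$ has an element of order $p$. Then every self-map of $BK^\wedge_p$ is nullhomotopic or invertible on tori.*

The primes omitted in (2) are covered by Proposition 5.1.

An *unstable Adams operation of degree* $k\in\mathbb Z_p^\times$ is a self-map of $BK^\wedge_p$ extending the $k$th power map of $BT^\wedge_p$. The scalar $k$ acts on the Weyl tower, so Theorem 2 provides a preferred operation $\psi^k$.

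**Theorem 3.** *Let $K$ have indecomposable Cartan matrix $A$.*

1. *Suppose $A$ is of finite or affine type, or has size two. Then for every $p$, self-maps which are invertible on tori are determined by their restriction to $BT$, and $\operatorname{Out}(BK^\wedge_p)\cong N_{GL_r(\mathbb Z_p)}(\overline W)/\overline W$. In particular, unstable Adams operations are unique.*
2. *Suppose $A$ is indefinite, nonsingular and of size at least three. Then for a set of primes of density at least $1/2$, the maps $\psi^k$ and $\psi^{-k}$ agree on $BT$ up to homotopy but are not homotopic. In particular, unstable Adams operations are not unique.*

For instance, uniqueness fails for $E_{10}$ whenever $p\equiv1\pmod 4$.

Our last result is integral. A compact Lie group is determined by its classifying space [Nt]. Aguadé–Ruiz found finite families of rank two Kac–Moody groups which share one. In higher rank there are infinite families.

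**Theorem 4.** *For $t\ge1$, let $K(t)$ be the simply connected Kac–Moody group with Cartan matrix*
$$A_t=\begin{pmatrix}2&-2&-2&-8\\-2&2&-3&-2\\-3&-3&2&-2\\-t&-2&-2&2\end{pmatrix}.$$
*These topological groups are pairwise non-isomorphic, but the homotopy type of $BK(t)$ is periodic in $t$. Moreover, $BK(t)$ has infinitely many self-equivalences extending the inclusion of $BT$ which remain pairwise non-homotopic after $2$-completion.*

The proof of Theorem 1 follows [JMO] in decomposing the source by $p$-stubborn subgroups, and it uses their vanishing theorem for higher limits. The new difficulty is that centralizers in the target acquire large fundamental groups and unknown higher homotopy. We identify this contribution with a fixed point set in $\mathcal F_{K'}$, without computing its homotopy groups.

**Conventions.** A Kac–Moody group is a unitary form, either as in [Ku, 7.4] or in the simply connected version attached to the derived Lie algebra. Simple roots and coroots satisfy $a_{ij}=\alpha_j(h_i)$, and the $h_i$ are part of a basis of $\pi_1T$. If the simple roots are linearly dependent, $BZ(K)$ means the homotopy fiber of the map $BT\to\prod_iBS^1$ which they define. This space is connected.

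We write $X=BK^\wedge_p$ and $V=\mathbb Q_p^r$, and $T_n$ for the $p^n$-torsion of $T$. Primed symbols refer to $K'$. Let $\mathbf S$ be the poset of spherical subsets. Then [Ki]
$$BK\simeq\operatorname{hocolim}_{I\in\mathbf S}BK_I,\qquad BW\simeq\operatorname{hocolim}_{I\in\mathbf S}BW_I,\tag{1.1}$$
where $K_I\supseteq T$ is compact and connected, with simply connected derived group. A Levi subgroup of a compact connected group is the centralizer of a torus.

Sections 2–5 prove Theorems 1 and 2, and Section 6 proves Theorem 3. Section 7 proves Theorem 4 and does not depend on Sections 3–5.

## 2 Profinite mapping spaces and the Weyl tower

We use $p$-profinite spaces [Mo], [Lu, §3]. If $U$ has finite type mod $p$, the underlying space of its $p$-profinite completion $\widehat U$ is $U^\wedge_p$. Equivalences are detected on underlying spaces, and also on continuous mod $p$ cohomology. The latter shows that finite homotopy colimits commute with limits of towers.

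Let $\pi$ be a finite $p$-group, $H$ a compact connected Lie group and $U$ a finite $\pi$-complex. We need three forms of the Sullivan conjecture:
$$\operatorname{map}(B\pi,BH^\wedge_p)\simeq\coprod_{\rho\in\operatorname{Rep}(\pi,H)}BC_H(\rho)^\wedge_p,\tag{2.1}$$
$$\operatorname{map}(B\pi,X)\simeq\big(\operatorname{hocolim}_{J\in\mathbf S}\operatorname{map}(B\pi,(BK_J)^\wedge_p)\big)^\wedge_p,\tag{2.2}$$
$$(U^\wedge_p)^{h\pi}\simeq(U^\pi)^\wedge_p.\tag{2.3}$$
These are [DZ], [BLO, 4.2] in the form [F2, 2.4], and [La], respectively.

Call a space *small* if it is built from $p$-completed finite complexes by homotopy limits. Let $S$ be small and $Z$ a compact abelian Lie group. By (2.3), $S\simeq\operatorname{map}(BZ^\wedge_p,S)$. Hence maps to $S$ factor uniquely through any fibration with fiber $BZ$ or $BZ^\wedge_p$. Here and below, "uniquely" means up to contractible choice.

A $p$-toral Lie group $P$ has a discrete approximation $\breve P=\bigcup P_n$ by finite $p$-groups, and $\operatorname{hocolim}BP_n\to BP$ is a mod $p$ equivalence. Let $\mathcal D(P)$ be the poset of pairs $(J,v)$ with $J\in\mathbf S$ and
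$$v\in[BP,(BK_J)^\wedge_p]=\lim_n\operatorname{Rep}(P_n,K_J),$$
ordered by pushing forward along inclusions. Each $v$ is represented by a homomorphism $\breve P\to K_J$.

For an inverse limit $\mathcal D=\lim\mathcal D_n$ of finite posets, put $\|\mathcal D\|=\operatorname{holim}|\mathcal D_n|^\wedge_p$. A *component* of $\mathcal D$ is an inverse limit of components. By compactness, a continuous map of such posets carries each component into a component.

**Lemma 2.1.** *There is a map $q\colon\operatorname{map}(BP,X)\to\|\mathcal D(P)\|$ which is bijective on components and natural in the space $BP^\wedge_p$. It is the limit of the $p$-completions of the projections*
$$\operatorname{hocolim}_{(J,\rho)\in\mathcal D(P_n)}BC_{K_J}(\rho)\longrightarrow|\mathcal D(P_n)|.\tag{2.4}$$

**Proof:** For any space $B$ there are natural maps of $p$-profinite spaces
$$\widehat X^{B}\longleftarrow\operatorname{hocolim}_J(\widehat{BK_J})^{B}\longrightarrow\operatorname{hocolim}_J\pi_0\big((\widehat{BK_J})^{B}\big).$$
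The left map is an equivalence for $B=BP_n$ by (2.1) and (2.2), and hence for $B=BP$ by passage to the limit. The right map is bijective on components. Take underlying spaces. ∎

Note that $\mathcal D$ factors through the homotopy category. For a torus $T''$, the lemma gives
$$[BT'',X]=\overline W\backslash\operatorname{Hom}(\pi_1T'',\mathbb Z_p^r),\tag{2.5}$$
as in rank two [AR].

For $n\ge2$, let $\mathcal D_n^\circ\subseteq\mathcal D(T_n)$ consist of the pairs $(J,W_J\phi)$ with $\phi\in GL_r(\mathbb Z/p^n)$. Abbreviate such a pair to $(J,\phi)$, and put $\mathcal D^\circ=\lim\mathcal D_n^\circ$. Each $W_J$ acts freely on $GL_r(\mathbb Z/p^n)$, so (1.1) gives
$$|\mathcal D_n^\circ|\simeq F_n(K),\qquad\|\mathcal D^\circ\|\simeq\mathcal F_K.$$

The centralizers over $\mathcal D_n^\circ$ in (2.4) are maximal tori. Moreover, $\mathcal D_n^\circ$ is a union of components. Indeed, if $(J_0,\rho)\le(J,\phi)$, then the maximal torus $C_{K_J}(\rho)$ contains $Z(K_{J_0})_0$ and therefore lies in $K_{J_0}$. Let $Y_n\subseteq\widehat X^{BT_n}$ and $Y\subseteq\operatorname{map}(BT,X)$ be the corresponding unions of components.

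The normalizer of $T$ in $K$ has classifying space $(BT)_{hW}$. We define $\Theta$ by restricting to it and applying $q$:
$$\Theta\colon\operatorname{map}(BK,X')_{\rm inv}\longrightarrow Y'^{hW}\longrightarrow\mathcal F_{K'}^{hW}.$$
The same definition applies when the source is a compact connected Lie group.

**Lemma 2.2.** *The space $\mathcal F_{K'}^{hW}$ is the space of morphisms of Weyl towers. Up to homotopy, $\Theta$ preserves identities and composition.*

**Proof:** Equivariant maps $\widehat{F_n(K)}\to\widehat{F_n(K')}$ form the space $(F_n(K')^\wedge_p)^{hW}$. Taking the limit proves the first claim.

A map $f$ which is invertible on tori induces equivariant maps $Y_n\to Y_n'$. Now $Y_n$ is the completion of a $BT$-fibration over $F_n(K)$, and $F_n(K')^\wedge_p$ is small. So these maps descend uniquely to a morphism $\bar f$ of towers, which is therefore functorial in $f$.

It remains to compare $\bar f$ with $\Theta(f)$. In the limit there is a $GL_r(\mathbb Z_p)$-equivariant homotopy between $qf_*$ and $\bar fq\colon Y\to\mathcal F_{K'}$. Both maps are equivariant for $\operatorname{Aut}(BT^\wedge_p)=BT^\wedge_p\rtimes GL_r(\mathbb Z_p)$. The homotopy is too, since the target is small and $BT^\wedge_p$ acts trivially on it.

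Take homotopy fixed points for $W$. The inclusion of the normalizer gives a point of $Y^{hW}$. Its image under $q$ is the identity morphism: this holds for each $K_I$, where $\mathcal F_{K_I}$ is discrete, and passes to the homotopy colimit. Hence $\Theta(f)\simeq\bar f$. ∎

Call $E\to E'$ *principal* for a group $\mathcal G$ acting on $E$ if it induces an equivalence $E_{h\mathcal G}\to E'$. When $E'$ is small and $\mathcal G=BZ^\wedge_p$, the factorization through $E_{h\mathcal G}$ is automatic.

**Lemma 2.3.** *Let $Z$ be a diagram of compact abelian Lie groups, and let $BZ^\wedge_p$ act on a diagram of spaces $E$. Let $E\to E'$ be an objectwise principal map to a diagram of small spaces. If $\operatorname{holim}B^2Z^\wedge_p$ is connected, then $\operatorname{holim}E\to\operatorname{holim}E'$ is principal for $\operatorname{holim}BZ^\wedge_p$.*

**Proof:** By uniqueness of factorizations, $E'\simeq E_{hBZ^\wedge_p}$ as diagrams. Apply holim to the fiber sequence $E\to E'\to B^2Z^\wedge_p$. ∎

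## 3 Reflection subgroups and standard maps

In this section and the next, $G$ is a compact connected Lie group with maximal torus $T$ and simply connected derived group. All posets $\mathcal D$ refer to the target $K'$. Fix a point $x\in\mathcal F_{K'}^{hW_G}$.

A subgroup $E$ of a finite Weyl group $U$ is *elliptic* if $V^E=V^U$. The Sylow $p$-subgroups are elliptic exactly when $p$ divides the index of every proper parabolic subgroup. The irreducible types with this property are:

| prime | types |
|---|---|
| any $p$ | $A_{p^k-1}$ |
| $2$ | $B_n,\ C_n,\ D_n,\ G_2,\ F_4,\ E_7,\ E_8$ |
| $3$ | $G_2,\ F_4,\ E_6,\ E_8$ |
| $5$ | $E_8$ |

In each case the index of connection is a power of $p$.

For $p=3$, let $G^\flat\supseteq T$ be obtained from $G$ by replacing each factor $G_2$ by its subgroup $SU(3)$. For other primes let $G^\flat=G$. A *$p$-Levi subgroup* is a Levi subgroup $M\supseteq T$ of $G^\flat$ such that $W_M$ has elliptic Sylow $p$-subgroups. Its derived group is simply connected.

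**Lemma 3.1.** *For a $p$-Levi subgroup $M$, there is an elliptic $p$-subgroup $E\le W_M$ with the following property. Every reflection of $W_M$ lies in a parabolic subgroup $\mathfrak S$ of type $A_{p-1}$ which contains an element $c$ of order $p$ such that $\langle E,c\rangle$ is a $p$-group.*

**Proof:** We may assume that $W_M$ is irreducible.

In type $A_{p^k-1}$, let $E$ be the translation group of $\mathbb F_p^k$. Given a transposition $(a\,b)$, let $\mathfrak S$ be the symmetric group of the line through $a$ and $b$. Let $c$ translate this line and fix all other points.

In the other types at $p=2$, take $E=\{\pm1\}$, or the group of even sign changes in type $D_n$. It is normal, and $c$ is the given reflection.

There remain $F_4,E_6,E_8$ at $3$ and $E_8$ at $5$. Here $p$ divides the Coxeter number but no exponent. So a power $w$ of a Coxeter element has order $p$ and generates an elliptic subgroup $E$. For each root $\alpha$ we have $\sum_jw^j\alpha=0$, which forces the $w^j\alpha$ to form an extended diagram of type $A_{p-1}$. For $p=5$ this is because $(\alpha,w\alpha)$ and $(\alpha,w^2\alpha)$ lie in $\{0,\pm1\}$ and have sum $-1$. The resulting subsystem is parabolic. Let $c$ act as $w$ on its span and trivially on the orthogonal complement. Then $c$ is a $p$-cycle commuting with $w$. ∎

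By (2.3), restricting $x$ to a $p$-subgroup $Q\le W_G$ selects a component $\mathcal D_x(Q)$ of $(\mathcal D^\circ)^Q$. These components are compatible with inclusions and with conjugation in $W_G$. A pair $(J,\phi)$ is fixed by $Q$ precisely when $\phi Q\phi^{-1}\le W'_J$.

**Proposition 3.2.** *Let $M$ be $p$-Levi and let $Q\le W_M$ be an elliptic $p$-subgroup. Then all of $W_M$ fixes $\mathcal D_x(Q)$ pointwise. Moreover, $\mathcal D_x(Q)$ is independent of $Q$.*

We denote this poset by $\mathcal D_x(M)$.

**Proof:** Let $E\le W_G$ be any $p$-subgroup and let $(J,\phi)\in\mathcal D_x(E)$. Define $\Lambda(E)\le GL_r(\mathbb Z_p)$ by letting $\phi\Lambda(E)\phi^{-1}$ be the smallest parabolic subgroup of $W'_J$ containing $\phi E\phi^{-1}$. The same formula makes sense modulo $p^n$, and it is unchanged when $J$ is enlarged. So it is constant on components, and $\Lambda(E)$ does not depend on $(J,\phi)$.

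The group $\Lambda(E)$ has fixed space $V^E$ and is normalized by $N_{W_G}(E)$. If $E\le E'$, then $\Lambda(E)\le\Lambda(E')$, with equality when $V^E=V^{E'}$.

We claim that $\mathfrak S\le\Lambda(\langle c\rangle)$ for $\mathfrak S$ and $c$ as in Lemma 3.1. This is clear for $p=2$, so let $p$ be odd. By the table, $\Lambda(\langle c\rangle)$ has type $A_{p-1}$ or $G_2$. Let $\mathfrak S'$ be its subgroup generated by the reflections in long roots.

Both $\mathfrak S$ and $\mathfrak S'$ fix $V^c$. Since derived groups are simply connected, both act on $L_c=\mathbb Z_p^r\cap(c-1)V$ as the Weyl group of $SU(p)$ acts on its $p$-adic coroot lattice. In type $G_2$ this distinguishes $\mathfrak S'$ from the short root subgroup. Hence $N_{\mathfrak S}(\langle c\rangle)$ normalizes $\mathfrak S'$.

It follows that $\mathfrak S'=v\mathfrak Sv^{-1}$ for an automorphism $v$ of $L_c$ commuting with $c$. Thus $v\in\mathbb Z_p[\zeta]^\times$, where $c$ acts as a primitive $p$th root of unity $\zeta$. Choose $\gamma\in N_{\mathfrak S}(\langle c\rangle)$ inducing a generator of the Galois group. Then $\gamma(v)/v$ normalizes $\mathfrak S$ and commutes with $c$.

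All automorphisms of $\mathfrak S$ are inner, so Schur's lemma gives $\gamma(v)/v=\lambda\zeta^j$ with $\lambda\in\mathbb Z_p^\times$. Taking norms gives $\lambda^{p-1}=1$, and reducing modulo $\zeta-1$ gives $\lambda\equiv1\pmod p$. So $\lambda=1$. Write $\zeta^j=\gamma(\zeta^k)/\zeta^k$. Then $v\zeta^{-k}$ is a scalar and $\mathfrak S'=\mathfrak S$, proving the claim.

For $E$ as in Lemma 3.1, we now have $\mathfrak S\le\Lambda(\langle E,c\rangle)=\Lambda(E)$. Hence $W_M\le\Lambda(E)$. After conjugation, $E$ and $Q$ lie in a common Sylow subgroup of $W_M$, so $\Lambda(Q)=\Lambda(E)$. This proves the first assertion.

If $Q\le Q'\le W_M$ are $p$-groups, then $\mathcal D_x(Q)$ is connected, fixed by $Q'$, and contains $\mathcal D_x(Q')$. So the two are equal. Conjugation in $W_M$ fixes them, which proves independence. ∎

We use the isomorphism theorem [AG, Theorem 1.2], which for Lie groups goes back to [JMO2]. For compact connected $M$ and $H$, restriction to tori identifies homotopy classes of equivalences $BM^\wedge_p\to BH^\wedge_p$ with isomorphisms of $\mathbb Z_p$-root data modulo $W_H$. Such an isomorphism is a lattice isomorphism matching the Weyl groups, and matching the coroots up to units.

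Call a map $BM\to(BK'_J)^\wedge_p$ *standard* if it is such an equivalence followed by the inclusion of a connected subgroup $H$ with $T\le H\le K'_J$. Since $H$ is determined by $W_H$, a standard map is determined by its restriction to $BT$.

**Lemma 3.3.** *Let $M$ be $p$-Levi, and let $\phi\in GL_r(\mathbb Z_p)$ satisfy $\phi W_M\phi^{-1}\le W'_J$. Then $\phi$ extends to a standard map $u_{J,\phi}$. Its subgroup $H$ is the centralizer in $K'_J$ of the $p^m$-torsion of $Z(H)$, for an $m$ depending only on $K'$ and $p$.*

**Proof:** Let $\Psi$ be the set of roots whose reflections lie in $\phi W_M\phi^{-1}$. Let $H_1\le K'_J$ be the Levi subgroup whose root system $\Psi_1$ consists of all roots in the span of $\Psi$.

Coroots are primitive on both sides, so $\phi$ matches the coroots of $M$ with $\Psi^\vee$ up to units. Therefore $\mathbb Z_p\Psi^\vee$ is a direct summand, and $[\mathbb Z\Psi_1^\vee:\mathbb Z\Psi^\vee]$ is prime to $p$. This index also divides the index of connection of $\Psi$, which is a power of $p$. So $\mathbb Z\Psi^\vee=\mathbb Z\Psi_1^\vee$.

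The shortest vectors in an irreducible coroot lattice are the short coroots, and a shortest vector in an orthogonal sum lies in one summand. Working in each irreducible factor of $\Psi_1$, we conclude that $\Psi$ contains all long roots.

Now suppose that $\alpha,\beta\in\Psi$ and that $\alpha+\beta$ is a root. If $(\alpha,\beta)\ge0$, this root is long. Otherwise it is $s_\alpha\beta$ or $s_\beta\alpha$. Thus $\Psi$ is closed, and it is the root system of a connected subgroup $H$. The isomorphism theorem gives $u_{J,\phi}$.

Every connected group between $H$ and $H_1$ has the same coroot lattice, and hence has torsion-free fundamental group. Centralizers of elements in such a group are connected. Start from $H_1=C_{K'_J}(Z(H)_0)$ and centralize generators of $Z(H)/Z(H)_0$ one at a time. This shows that $C_{K'_J}(Z(H))$ is connected, so it equals $H$ by the Borel–de Siebenthal theorem.

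Finally, $\pi_0Z(H)$ is a $p$-group, so $p$-power torsion is dense in $Z(H)$. There are only finitely many pairs $(J,H)$, so one $m$ serves for all. ∎

The map $(J,\phi)\mapsto(J,u_{J,\phi})$ is order preserving. It is also continuous, because standard maps form a compact set on which restriction to $BT$ is continuous and injective.

## 4 Maps from a compact connected Lie group

**Theorem 4.1.** *The map $\Theta\colon\operatorname{map}(BG,X')_{\rm inv}\to\mathcal F_{K'}^{hW_G}$ is principal for $BZ(G)^\wedge_p$.*

A $p$-toral subgroup $P\le G$ is *centric* if $C_G(P)=Z(P)$. It is *stubborn* if $N_G(P)/P$ is finite and has no nontrivial normal $p$-subgroup. Let $\mathcal R$ be the category of orbits $G/P$ with $P$ stubborn. We use the following results of [JMO].

* **(J1)** $\mathcal R$ is equivalent to a finite category, stubborn subgroups are centric, and $\operatorname{hocolim}_{\mathcal R}EG/P\to BG$ is a mod $p$ equivalence. The category $\mathcal R$ respects products and is unchanged by central quotients [JMO, 1.4–1.6].
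* **(J2)** Suppose a contravariant functor from $\mathcal R$ to $\mathbb F_p$-vector spaces vanishes away from $G/P$. If an element of order $p$ in $N_G(P)/P$ acts trivially on it, then all its derived limits vanish [JMO, 5.4, 6.1]. It follows that $|\mathcal R|$ is mod $p$ acyclic.
* **(J3)** If $G$ is simple and simply connected, then $G/P\mapsto\pi_j(BZ(P)^\wedge_p)$ has limit $\pi_j(BZ(G)^\wedge_p)$ and no higher limits [JMO, §4].

For our $G$, these give
$$\operatorname{holim}_{\mathcal R}B^2Z(P)^\wedge_p\simeq B^2Z(G)^\wedge_p.\tag{4.1}$$
Indeed, (4.1) holds for $[G,G]$ by (J3), taking products and using the acyclicity of $|\mathcal R|$. It passes to $G$ by the natural exact sequences
$$1\to Z(P\cap[G,G])\to Z(P)\to G/[G,G]\to1 .$$

**Lemma 4.2.** *A centric subgroup $P$ lies in a unique conjugate of $G^\flat$. Let $M(P)$ be the centralizer of $Z(P)_0$ in that conjugate. Then $M(P)$ is conjugate to a $p$-Levi subgroup and $Z(M(P))_0=Z(P)_0$. If $P\le P'$ are centric, then $M(P)$ is a Levi subgroup of $M(P')$.*

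**Proof:** The first claim concerns only $p=3$. In that case $G/N_G(G^\flat)$ is a product of copies of $\mathbb{RP}^6$, and so is mod $3$ acyclic. By Smith theory its $P$-fixed set is nonempty and connected. It is therefore a single orbit of $C_G(P)_0\le P$, that is, a point. Since $N_G(G^\flat)/G^\flat$ is a $2$-group, the claim follows.

Conjugate so that $T\le M(P)$ and $P\le T.Q$, where $Q$ is a Sylow subgroup of $W_{M(P)}$ and $T.Q$ is its preimage in $N_G(T)$. Centricity gives
$$Z(M(P))_0\le(T^Q)_0\le Z(P)_0\le Z(M(P))_0,$$
so $Q$ is elliptic. The last claim follows from $Z(P')\le Z(P)$. ∎

**Lemma 4.3.** *Let $P$ be centric, with $M=M(P)\supseteq T$. The map*
$$\mathcal D_x(M)\to\mathcal D(P),\qquad(J,\phi)\mapsto(J,u_{J,\phi}|_{BP})$$
*is onto a component $\xi_P$. Over $\|\xi_P\|$, the map $q$ is principal for $BZ(P)^\wedge_p$.*

**Proof:** Enlarge the integer $m$ of Lemma 3.3 so that $p^m$ annihilates $\pi_0Z(P)$. Take $n$ so large that $C_G(P_n)=Z(P)$ and $P_n$ contains the $p^m$-torsion of $Z(P)$.

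Let $(J,\phi)\in\mathcal D_x(M)$, and let $\rho\colon P_n\to H\le K'_J$ represent the restriction of $u_{J,\phi}$. Its image contains the $p^m$-torsion of $Z(H)$, so $C_{K'_J}(\rho)=C_H(\rho)$. By (2.1) and the equivalence $BM^\wedge_p\simeq BH^\wedge_p$,
$$\operatorname{map}(BP_n,(BK'_J)^\wedge_p)_\rho\simeq BC_H(\rho)^\wedge_p\simeq BZ(P)^\wedge_p.\tag{4.2}$$
The component group of $C_H(\rho)$ is a $p$-group [JMO, A.4]. So (4.2) and a dimension count give $C_{K'_J}(\rho)_0=Z(H)_0$.

Let $\mathcal I_n$ be the image of $\mathcal D_x(M)$ in $\mathcal D(P_n)$. It is connected and closed upward. To see that it is closed downward, suppose $g\rho g^{-1}$ has image in $K'_{J_0}$, where $J_0\subseteq J$ and $g\in K'_J$. Then $Z(K'_{J_0})_0\le gZ(H)_0g^{-1}$, so $gHg^{-1}\le K'_{J_0}$.

After multiplying $g$ by an element of $K'_{J_0}$, we may assume that it normalizes $T$, with class $w$. Then $(J_0,w\phi)$ is fixed by $W_M$ and lies below $(J,\phi)$. It therefore belongs to $\mathcal D_x(M)$, and it maps to $(J_0,g\rho g^{-1})$. Thus $\mathcal I_n$ is a component, and compactness gives the first assertion.

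By (4.2) and the preceding paragraph, every map in the diagram (2.4) over $\mathcal I_n$ is an equivalence after completion. We obtain a fibration over $|\mathcal I_n|$ with fiber $BZ(P)^\wedge_p$. Its monodromy commutes with the action of $BZ(P_n)$, whose orbit map is onto in mod $p$ homology. Hence the monodromy is trivial on mod $p$ homology, and $p$-completion preserves the fiber [BK, II.5.1]. Passing to the limit over $n$ gives the second assertion. ∎

For an arbitrary centric $P$, define $\xi_P$ by first conjugating $M(P)$ so that it contains $T$. Two choices differ by an element of the $p$-Levi subgroup, which acts trivially up to homotopy, and an element of $N_G(T)$, which permutes the posets $\mathcal D_x(M)$. So $\xi_P$ is well defined and compatible with conjugation.

It is also compatible with restriction. For $p$-Levi subgroups $M\le M'$ we have $\mathcal D_x(M')\subseteq\mathcal D_x(M)$. A standard map on $BM'$ restricts to a standard map on $BM$, as one sees by taking centralizers of $Z(M)_0$.

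**Lemma 4.4.** *If $f\colon BG\to X'$ and $\Theta(f)$ lies in the component of $x$, then $f|_{BP}$ lies in the component $\xi_P$ for every centric $P$.*

**Proof:** It suffices to treat $P=T.Q$, where $Q\le W_G$ is a $p$-subgroup. The group $H^1(Q;\breve T)$ acts on $\mathcal D(P)$ through the automorphisms $y\mapsto d(\bar y)y$ of $P$.

Two homomorphisms $\breve P\to K'_J$ extending the same invertible $\phi$ differ by a cocycle with values in $T$. So this action is simply transitive on each fiber of $\mathcal D(P)\to\mathcal D(T)$ over $\mathcal D_x(Q)$. Standard maps provide a continuous section. Hence the components over $\mathcal D_x(Q)$ are the distinct translates $d\cdot\xi_P$.

Thus $f$ determines classes $d_Q\in H^1(Q;\breve T)$, compatible with restriction and conjugation. By the stable elements theorem, they come from one class $d\in H^1(W_G;\breve T)$. We must show that $d=0$.

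First we show that $d$ vanishes on $\langle s\rangle$ for each reflection $s$. Only $p=2$ needs proof. Write
$$M=M(T.\langle s\rangle)=Z_0\cdot SU(2),\qquad Z_0=Z(M)_0 .$$
Let $Q_8=\langle\mathbf i,\mathbf j\rangle\le SU(2)$, with $\mathbf i\in T$. Coboundaries take the values $T\cap SU(2)$ at $s$. So $d|_{\langle s\rangle}$ is represented by $s\mapsto z$, with $z\in Z_0$ and $z^2=1$. The corresponding automorphism $\theta$ fixes $T$ and sends $\mathbf j$ to $z\mathbf j$. It preserves the centric subgroup $R=Z_0Q_8$, and $f|_{BR}$ lies in $\theta^*\xi_R$.

By Lemma 4.3, every representative $\rho\colon\breve R\to K'_J$ of $\xi_R$ comes from a standard map. Its subgroup is $H=C_{K'_J}(\rho(\breve Z_0))$, and $\rho^{-1}[H,H]=Q_8$. Hence any automorphism of $R$ which fixes $\xi_R$ preserves $Q_8$.

Let $\tau$ be conjugation by an element of $SU(2)$ which permutes $\mathbf i,\mathbf j,\mathbf{ij}$ cyclically. It fixes the class of $f|_{BR}$, so $\theta\tau\theta^{-1}$ fixes $\xi_R$. Therefore $\tau$ preserves $\langle\mathbf i,z\mathbf j\rangle$. This group then contains $\mathbf j$, so $z\in\langle\mathbf i\rangle$ and $d|_{\langle s\rangle}=0$.

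A cocycle representing $d$ thus sends each simple reflection $s_i$ into $h_i(\mathbb Z/p^\infty)$. The simple roots of $G$ are independent, so they map $\breve T$ onto a product of copies of $\mathbb Z/p^\infty$. Hence the cocycle agrees with a single coboundary on all the $s_i$, and $d=0$. ∎

**Proof of Theorem 4.1:** Let $E(P)\subseteq\operatorname{map}(EG/P,X')$ be the component corresponding to $\xi_P$. By (J1) and Lemma 4.4, $\operatorname{holim}_{\mathcal R}E$ is a union of components of $\operatorname{map}(BG,X')$ which includes all those over $x$.

Let $\mathcal R_T\subseteq\mathcal R$ be the full subcategory for which $P$ has maximal rank. By naturality of $q$, the restriction of $\Theta$ factors as
$$\operatorname*{holim}_{\mathcal R}E\xrightarrow{\ a\ }\operatorname*{holim}_{\mathcal R}\|\xi_P\|\xrightarrow{\ b\ }\operatorname*{holim}_{\mathcal R_T}\|\xi_P\|\xrightarrow{\ c\ }\operatorname*{holim}_{\mathcal R_T}\mathcal F_{K'}^{hP/T}\simeq\mathcal F_{K'}^{hW_G}.$$
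For the last equivalence, note that $\mathcal R_T$ is equivalent to the orbit category of $p$-radical subgroups of $W_G$. The poset of these subgroups has the least element $O_p(W_G)$, so $\operatorname{hocolim}W_G/Q$ is contractible.

*The map $c$.* For $P=T.Q$, restriction to $T$ identifies $\xi_P$ with $\mathcal D_x(Q)$, by Lemma 4.3. By (2.3), $c$ is an equivalence onto a union of components containing $x$.

*The map $b$.* Adjoin the remaining isomorphism classes to $\mathcal R_T$ one at a time, larger subgroups first. Suppose we adjoin $G/P$. Put $\Omega=N_G(P)/P$, and let $U$ be the nerve of the category of non-isomorphisms out of $G/P$. For any diagram $S$, the resulting restriction map on homotopy limits is a base change of
$$S(P)^{h\Omega}\longrightarrow\operatorname{map}(U,S(P))^{h\Omega}.\tag{4.3}$$
In particular, a functor concentrated at $G/P$ with value $C$ has derived limits $H^*_\Omega(\mathrm{pt},U;C)$.

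Let $\Omega_0=N_{M(P)}(P)/P$, a normal subgroup of $\Omega$. Its order is divisible by $p$, since $P$ is not a maximal $p$-toral subgroup of $M(P)$. Apply (J2) to $C=\mathbb F_p[\Omega/\Omega_0]$. By Shapiro's lemma, $U_{h\Omega_0}\to B\Omega_0$ is a mod $p$ equivalence.

By Lemma 4.3, every element of $\xi_P$ extends over $BM(P)$. So $\Omega_0$ acts trivially on the poset $\xi_P$, and hence on the $\mathbb F_p$-local space $S(P)=\|\xi_P\|$. Taking homotopy fixed points first for $\Omega_0$ shows that (4.3) is an equivalence. Thus $b$ is an equivalence.

*The map $a$.* Model $EG/P$ by the action groupoid of $G$ on $G/P$. The group $Z(P)$ is the group of $G$-maps $G/P\to G$, for the conjugation action on $G$. It acts on this groupoid by automorphisms of the identity functor, naturally in $G/P$. Hence the diagram $BZ(P)^\wedge_p$ acts on $E$. By Lemmas 4.3 and 2.3 and by (4.1), $a$ is principal for $BZ(G)^\wedge_p$.

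Since $x$ was arbitrary, the theorem follows. ∎

## 5 The proofs of Theorems 1 and 2

**Proof of Theorem 1:** By (1.1), $\Theta$ is the homotopy limit over $I\in\mathbf S$ of the maps in Theorem 4.1 for $G=K_I$. The diagram $I\mapsto BZ(K_I)^\wedge_p$ acts on their sources. The simple roots give natural fiber sequences
$$B^2Z(K_I)^\wedge_p\longrightarrow K(\mathbb Z_p^r,3)\longrightarrow\prod_{i\in I}K(\mathbb Z_p,3).$$
Both $\mathbf S$ and each subposet $\{I\mid i\in I\}$ have least elements. So the homotopy limit of the right-hand maps is $K(\mathbb Z_p^r,3)\to\prod_iK(\mathbb Z_p,3)$, with the product taken over all simple roots. Its fiber is connected and has loop space $BZ(K)^\wedge_p$. Apply Lemma 2.3. ∎

**Proof of Theorem 2:** Apply (2.5) to an equivalence and its inverse. This shows that the ranks agree and that both maps are invertible on tori. By Lemma 2.2 and Theorem 1, $\Theta$ is a fully faithful functor on homotopy categories. This proves (1).

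For (2), let $f$ restrict on $BT$ to a matrix $\phi$. By (2.5), $\phi W\subseteq\overline W\phi$, so $\ker\phi$ is $W$-stable. The representation $V$ is absolutely irreducible. Hence either $\det\phi\ne0$, or $\phi=0$ and $f$ is nullhomotopic by [F2, Theorem 1].

Suppose $\det\phi$ is a nonzero nonunit. The lattices $\phi^{-k}\mathbb Z_p^r$ are $W$-stable, and there are finitely many stable lattices up to homothety. So we may replace $f$ by an iterate and assume $\phi\in p^jGL_r(\mathbb Z_p)$, with $j$ as large as we wish.

Choose $c$ of order $p$ in some finite $W_I$, put $P=T.\langle c\rangle$, and lift $c$ to $y\in\breve P$. Arrange that $y^{p^j}=1$. By Lemma 2.1, $f|_{BP}$ is represented by a homomorphism $\rho\colon\breve P\to K_J$, which has finite kernel on $\breve T$. Now $y$ is conjugate in $K_I$ into $T_j$, and $f$ is null on $BT_j$. Kernels are constant on components of $\mathcal D(\langle y\rangle)$, so $\rho(y)=1$. Then $\rho$ kills the infinite group $(c-1)\breve T$, a contradiction. ∎

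For the remaining primes, let $\mathcal F_K^+\subseteq\|\mathcal D(T)\|$ be the union of the components on which $\det\phi\neq0$. It too depends only on $W\le GL_r(\mathbb Z)$.

**Proposition 5.1.** *Let $K$ have indecomposable nonsingular Cartan matrix, and suppose $W$ has no element of order $p$. Then the homotopy classes of essential self-maps of $X$ correspond bijectively to $\pi_0\big((\mathcal F_K^+)^{hW}\big)$.*

**Proof:** As above, the essential maps are those with $\det\phi\ne0$. By (1.1), $(BT)_{hW}\to BK$ is a mod $p$ equivalence, so $\operatorname{map}(BK,X)\simeq\operatorname{map}(BT,X)^{hW}$.

If $\det\phi\neq0$, then $\phi(T_n)\supseteq T_2$ for large $n$. As in Section 2, the centralizers over this component of (2.4) are maximal tori. The monodromy fixes $T_1$, so it is trivial on mod $p$ homology. Thus $q$ has fibers $BT^\wedge_p$ over $\mathcal F_K^+$. Each fiber of $q^{hW}$ is therefore the space of sections of a $K(\Lambda,2)$-fibration over $BW$, where $\Lambda=\phi^{-1}\mathbb Z_p^r$ is a $W$-stable lattice.

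Since $p\nmid|W_I|$, we have $H^*(W;\Lambda)=\lim^*_{\mathbf S}\Lambda^{W_I}$. The vanishing of $H^1(W_I;\Lambda)$ gives exact sequences
$$0\to\Lambda^{W_I}\to\Lambda\to\prod_{i\in I}(1-s_i)\Lambda\to0 .$$
The last two functors have no higher limits, as in the proof of Theorem 1. So $H^2(W;\Lambda)=H^3(W;\Lambda)=0$, and each space of sections is nonempty and connected. ∎

**Remark 5.2.** The fundamental groupoid of $\mathcal F_{K'}$ is the action groupoid of $\widehat{W'}$ on $GL_r(\mathbb Z_p)$. So a map which is invertible on tori determines a $\widehat{W'}$-conjugacy class of pairs $(\theta,\phi)$. Here $\theta\colon W\to\widehat{W'}$ is a homomorphism and $\phi\in GL_r(\mathbb Z_p)$ is $\theta$-equivariant.

If $BW'(p^2)^\wedge_p$ is aspherical, Theorem 1 says that this correspondence is bijective. This covers all Cartan matrices of size at most three, since $W'(p^2)$ is then free, free abelian or an orientable surface group.

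## 6 Unstable Adams operations

We need one result on linear groups. Let $A$ be indecomposable, indefinite, nonsingular and of size $r\ge3$. Its Coxeter diagram is neither spherical nor affine, so $W$ is not virtually abelian. The Zariski closure of $W$ is then the full orthogonal group if $A$ is symmetrizable, and the group of matrices of determinant $\pm1$ otherwise [BH], [ADLM, Theorem 1.1]. Strong approximation [No, We] gives the following.

* **(SA)** If $A$ is symmetrizable, then $W$ mod $p$ contains the spinor kernel in $SO_r(\mathbb F_p)$ for almost all $p$. If not, then $W\cap SL_r(\mathbb Z)$ has open closure in $SL_r(\widehat{\mathbb Z})$.

**Proof of Theorem 3:** For (1), it suffices to show that $\mathcal F_K$ is discrete. Its $W$-fixed points are then the classes $\overline W\phi$ with $\phi W\phi^{-1}\le\overline W$, and Theorem 1 applies.

Discreteness is clear for finite $W$. Otherwise $W$ has a self-centralizing free abelian subgroup of finite index. This subgroup is closed in the $p$-adic topology, and so contains $W(p^n)$ for large $n$. The map $W(p^n)\otimes\mathbb Z_p\to GL_r(\mathbb Z_p)$ is injective. In the affine case this follows by taking logarithms of the unipotent translations. In size two it holds because proper quotients of $\mathbb Z_p$ are finite. Hence $\operatorname{holim}BW(p^n)^\wedge_p$ is the classifying space of $\bigcap_n\overline{W(p^n)}=1$.

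For (2), let $W_p$ be the reduction of $W$ modulo a large prime $p$. Choose $w\in\{1,s_1\}$ with $\det(-w)=1$. In the orthogonal case, the spinor norm of $-w$ is a fixed rational square class, and it is a square modulo at least half of all primes. By (SA), $-1\in W_p$ for a set of primes of density at least $1/2$. Taking $p^n$th powers of a lift shows that $-1\in\overline W$. By (2.5), $\psi^k$ and $\psi^{-k}$ agree on $BT$.

Suppose they are homotopic. Then $\psi^{-1}\simeq\mathrm{id}$. By Remark 5.2, some $z\in\widehat W$ centralizes $W$ and maps to $-1$. We rule this out using a cocycle dual to the reflecting walls, in the spirit of Millson [Mi].

For a real root $\alpha$, let $\bar\alpha$ be the pair $(\alpha,\alpha^\vee)$ mod $p$. Let $C$ be the module of odd $\mathbb F_p$-valued functions on the finite set of these pairs. The formula
$$\kappa(w)=\sum_{\alpha>0>w^{-1}\alpha}(\delta_{\bar\alpha}-\delta_{-\bar\alpha})$$
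defines a crossed homomorphism $W\to C$. It extends to $\widehat W$, since $W(p)$ acts trivially on the $p$-group $C$.

Put $e=\kappa(z)$. Since $z$ acts on $C$ by $-1$, the equality $\kappa(zs_i)=\kappa(s_iz)$ gives
$$e-s_ie=2(\delta_{\bar\alpha_i}-\delta_{-\bar\alpha_i}).$$
Thus $e(\bar\alpha_i)=1$, and $e(s_i\beta)=e(\beta)$ unless $\beta=\pm\bar\alpha_i$.

Define $D_i=\{w\in W_p\mid e(w^{-1}\bar\alpha_i)=1\}$. Then $1\in D_i$ and $D_i\cap s_iD_i=\emptyset$. If $w\in D_i$ and $ws_j\notin D_i$, then $w^{-1}\bar\alpha_i=\pm\bar\alpha_j$, so $s_iw=ws_j$. These three properties imply that $(W_p,\{s_i\})$ is a Coxeter system [Bo, IV.1.7, Proposition 6].

For large $p$, this system is irreducible of rank $r\ge3$. There are only finitely many finite Coxeter systems of that kind, whereas $|W_p|\to\infty$. This is a contradiction for all large $p$. ∎

**Example 6.1.** For $E_{10}$, the group $W$ consists of all isometries of the even unimodular lattice of signature $(9,1)$ which preserve the two light cones. By strong approximation for the spin group, $W_p$ contains the spinor kernel for every odd $p$. The spinor norm of $-1$ is $-1$. The Coxeter matrix is unchanged modulo an odd prime, so $(W_p,\{s_i\})$ cannot be a Coxeter system. Hence the conclusion of Theorem 3(2) holds for every $p\equiv1\pmod4$.

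## 7 Integral equivalences and the proof of Theorem 4

Call a subgroup *dense* if it lies in no proper subgroup of finite index. The next lemma produces actual homotopies from density, with no phantom ambiguity. Its method of solving equations with invertible Fox Jacobian is modelled on Levine's algebraic closure of groups [Le].

**Lemma 7.1.** *Let a finitely generated group $\Gamma$ act on a space $B$ of finite type. Let $f\colon B\to U$, where $U$ is simply connected and of finite type. If the stabilizer of $[f]\in[B,U]$ is dense in $\Gamma$, then it equals $\Gamma$.*

**Proof:** We use the following observation twice.

$(\ast)$ A crossed homomorphism to a finitely generated abelian group is zero if it vanishes on a dense subgroup.

Indeed, its zero set modulo any positive integer is a subgroup of finite index.

Let $U_m$ be the Postnikov sections of $U$. With base point $f$, put
$$\Pi=\pi_1\big(\operatorname{map}(B,U)_{h\Gamma}\big),\qquad\Pi_m=\pi_1\big(\operatorname{map}(B,U_m)_{h\Gamma}\big).$$
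Then $\Pi\to\lim\Pi_m$ is onto and $\Pi_1=\Gamma$. Let $\Phi_m$ be the image of $\Pi$ in $\Pi_m$, so that $\Phi_1$ is the stabilizer.

It suffices to lift generators of $\Gamma$ compatibly to all $\Pi_m$. Suppose we have lifts $g_1,\dots,g_k\in\Pi_m$ such that $\Phi_m$ is dense in $\Delta=\langle\Phi_m,g_1,\dots,g_k\rangle$. This holds for $m=1$.

The homotopy classes of lifts of $B\to U_m$ to $U_{m+1}$ form a torsor under $H^{m+1}(B;\pi_{m+1}U)$. The group $\Pi_m$ acts affinely on this torsor, and the stabilizer of the given lift is the image of $\Pi_{m+1}$. By $(\ast)$, that image contains $\Delta$.

The kernel $C$ of $\Pi_{m+1}\to\Pi_m$ is a quotient of $H^m(B;\pi_{m+1}U)$, so it is finitely generated abelian. Let $R$ be the image of $\mathbb Z\Delta$ in $\operatorname{End}(C)$. Map $\mathsf F=\Phi_{m+1}*\langle x_1,\dots,x_k\rangle$ onto $\Delta$ by $x_j\mapsto g_j$, and call the kernel $\mathsf N$.

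Let $\partial\colon\mathsf F\to R^k$ be the crossed homomorphism which vanishes on $\Phi_{m+1}$ and sends $x_j$ to the basis vector $e_j$. Then $\partial\mathsf N$ is a submodule. The induced crossed homomorphism $\Delta\to R^k/\partial\mathsf N$ vanishes by $(\ast)$. So there are words $r_j\in\mathsf N$ with $\partial r_j=e_j$.

For lifts $\tilde g_j\in\Pi_{m+1}$ and elements $c_j\in C$, it follows that
$$r_j(c_1\tilde g_1,\dots,c_k\tilde g_k)=c_j\,r_j(\tilde g_1,\dots,\tilde g_k).$$
Thus the equations $r_j=1$ have a unique solution among lifts, namely $\hat g_j=r_j(\tilde g)^{-1}\tilde g_j$. This solution lies in every subgroup which contains $\Phi_{m+1}$ and maps onto $\Delta$.

A subgroup of finite index in $\langle\Phi_{m+1},\hat g_1,\dots,\hat g_k\rangle$ which contains $\Phi_{m+1}$ maps onto $\Delta$, by density. It therefore contains all the $\hat g_j$. This completes the induction. ∎

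**Proof of Theorem 4:** Up to conjugation, an isomorphism of unitary forms permutes the standard subgroups $SU(2)$ and their tori [Ca, Chapter 8]. So the topological group determines its Cartan matrix up to reordering, and the $K(t)$ are pairwise non-isomorphic.

Put $K=K(t)$, $L=\pi_1T$ and $J=\{1,2,3\}$. All products $a_{ij}a_{ji}$ are at least $4$. By (1.1), $BK$ is the homotopy pushout of
$$BK_J\xleftarrow{\ \iota\ }BT\longrightarrow BK_{\{4\}}.\tag{7.1}$$

The submatrix $A_J$ has determinant $-60$. It is not symmetrizable, since $a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$. Let $L_J\cong\mathbb Z^3$ be the span of $h_1,h_2,h_3$. By (SA) and the congruence subgroup property [BMS], there is a smallest finite index subgroup $\Gamma\le GL(L_J)$ containing $W_J$. It contains a principal congruence subgroup, of some level $N$ independent of $t$.

Let $\Gamma$ act on $L\otimes\mathbb Q$ by fixing the line $\bigcap_{j\in J}\ker\alpha_j$. The stabilizer of $L$ has finite index and contains $W_J$, so it is all of $\Gamma$. Thus $\Gamma$ acts on $BT$. Its dense subgroup $W_J$ fixes $[\iota]$, so Lemma 7.1 gives
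$$\iota\circ Bg\simeq\iota\qquad\text{for all }g\in\Gamma.\tag{7.2}$$

Let $u=-h_1+2h_2+2h_3$. Then $\alpha_1(u)=-12$ and $\alpha_2(u)=\alpha_3(u)=\alpha_4(u)=0$. The transvection
$$g(v)=v-N\alpha_2(v)u$$
belongs to $\Gamma$. It fixes $\alpha_4$ and sends $h_4$ to $h_4+2Nu$.

The basis $h_1,h_2,h_3,gh_4$ of $L$, together with the original roots, realizes $A_{t+24N}$. The corresponding group $K'$ has $K'_J=K_J$, and $g$ extends to an isomorphism $K_{\{4\}}\to K'_{\{4\}}$. Hence $BK'$ is the homotopy pushout (7.1) with $\iota$ replaced by $\iota\circ Bg$. By (7.2),
$$BK(t+24N)\simeq BK(t).$$

Next, $g'(v)=v+N(\alpha_2-\alpha_3)(v)u$ is an element of infinite order in $\Gamma$ which fixes both $\alpha_4$ and $h_4$. It extends to an automorphism of $K_{\{4\}}$. By (7.2), this automorphism and the identity of $BK_J$ glue to a self-equivalence $f$ of $BK$. All powers of $f$ extend the inclusion of $BT$.

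At $p=2$, the restriction of $\Theta(f^k)$ to $\langle s_4\rangle$ lies in the component of $(\{4\},g'^k)$ in $(\mathcal D^\circ)^{s_4}$. This poset has no comparable pairs, since $s_4$ fixes no element $(\emptyset,\phi)$. Its components are therefore points. The cosets $\langle s_4\rangle g'^k$ are distinct, so the $2$-completions of the $f^k$ are pairwise non-homotopic. ∎

Theorem 1 makes no assumption on the higher homotopy of $\mathcal F_K$. A positive answer to the following question would reduce it, in every type, to the group-theoretic form in Remark 5.2.

**Question 7.2.** Is $BW(p^2)^\wedge_p$ aspherical for the Weyl group of every Kac–Moody group?

## References

[ADLM] J. Audibert, S. Douba, G.-S. Lee, L. Marquis, *Zariski-closures of linear reflection groups*, arXiv:2504.01494.

[AG] K. Andersen, J. Grodal, *The classification of 2-compact groups*, J. Amer. Math. Soc. 22 (2009).

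[AGMV] K. Andersen, J. Grodal, J. Møller, A. Viruel, *The classification of p-compact groups for p odd*, Ann. of Math. 167 (2008).

[AR] J. Aguadé, A. Ruiz, *Maps between classifying spaces of Kac–Moody groups*, Adv. Math. 178 (2003).

[BH] Y. Benoist, P. de la Harpe, *Adhérence de Zariski des groupes de Coxeter*, Compos. Math. 140 (2004).

[BK] A. Bousfield, D. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304 (1972).

[BLO] C. Broto, R. Levi, B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003).

[BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ and $Sp_{2n}$*, Publ. Math. IHÉS 33 (1967).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI.

[BrK] C. Broto, N. Kitchloo, *Classifying spaces of Kac–Moody groups*, Math. Z. 240 (2002).

[Ca] P.-E. Caprace, *"Abstract" homomorphisms of split Kac–Moody groups*, Mem. Amer. Math. Soc. 198 (2009).

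[DZ] W. Dwyer, A. Zabrodsky, *Maps between classifying spaces*, Lecture Notes in Math. 1298 (1987).

[F1] J. Foley, *Discrete approximations for complex Kac–Moody groups*, Adv. Math. 268 (2015).

[F2] J. Foley, *Recognizing nullhomotopic maps into the classifying space of a Kac–Moody group*, arXiv:1502.06520.

[JMO] S. Jackowski, J. McClure, B. Oliver, *Homotopy classification of self-maps of BG via G-actions I, II*, Ann. of Math. 135 (1992).

[JMO2] S. Jackowski, J. McClure, B. Oliver, *Self homotopy equivalences of classifying spaces of compact connected Lie groups*, Fund. Math. 147 (1995).

[Ki] N. Kitchloo, *On the topology of Kac–Moody groups*, Math. Z. 276 (2014).

[Ki2] N. Kitchloo, *Stability phenomena for Kac–Moody groups*, arXiv:2602.08175.

[Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser (2002).

[La] J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un p-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992).

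[Le] J. Levine, *Link concordance and algebraic closure II*, Invent. Math. 96 (1989).

[Lu] J. Lurie, *Derived algebraic geometry XIII: Rational and p-adic homotopy theory* (2011).

[Mi] J. Millson, *On the first Betti number of a constant negatively curved manifold*, Ann. of Math. 104 (1976).

[Mo] F. Morel, *Ensembles simpliciaux profinis et interprétation géométrique du foncteur T*, Bull. Soc. Math. France 124 (1996).

[No] M. Nori, *On subgroups of $GL_n(\mathbb F_p)$*, Invent. Math. 88 (1987).

[Nt] D. Notbohm, *On the "classifying space" functor for compact Lie groups*, J. London Math. Soc. 52 (1995).

[We] B. Weisfeiler, *Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups*, Ann. of Math. 120 (1984).
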